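\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title[Variables in restricted lambda-terms]{A short proof of the limit laws for variables in lambda-terms with bounded De Bruijn indices or De Bruijn levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gittenberger and Larcher studied the number of variables in random closed lambda-terms whose De Bruijn indices, or whose number of De Bruijn levels, are bounded by $k$. We derive their central limit theorems and their unary profile from one change of variables, which yields all moments at once. The argument also proves that the variance constant is positive for $k\ge2$, which they had to assume in the case of bounded levels.

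One part of their statements needs a correction. For the exceptional bounds $k=1,8,135,\dots$ on the number of levels the limit law is not normal. It is the law of a normal variable plus a negative multiple of the square root of an independent gamma variable.
\end{abstract}

\maketitle

\section{Introduction}

The lambda calculus is a formal model of computation, and its expressions have been studied for some time as random combinatorial objects; see for instance \cite{David,BBD}. If the size of a term is its number of nodes, then the number of closed terms grows superexponentially and their generating function diverges. Bodini, Gardy, Gittenberger and Go{\l}\k{e}biewski \cite{BGG,BGGG} therefore considered two subclasses with algebraic generating functions, obtained by bounding either the De Bruijn indices or the number of De Bruijn levels by a constant $k$. The counting sequences have the usual factor $n^{-3/2}$, except in the second class for a sparse sequence of bounds $k=N_j$, where the factor is $n^{-5/4}$.

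Gittenberger and Larcher \cite{GL18,GL} stated central limit theorems for the number of variables in both classes. For the second class they also determined how the nodes are spread over the levels. (For the first class that question is treated in \cite{GrLa}.) Their proof takes the dominant singularity from \cite{BGGG}, expands each of the nested radicands uniformly in a second variable, and applies the Quasi-Power Theorem \cite{Hwang}. The bounds $k=N_j$ need a separate contour integration, and the profile is computed case by case. We know of no other proof.

We use the following description of the objects.

\begin{df}
A \emph{closed lambda-term} is a plane rooted tree made of leaves (variables), unary nodes (abstractions) and binary nodes (applications), in which each leaf is bound to one of its unary ancestors. Its \emph{size} is the number of nodes. A leaf bound to its $m$-th nearest unary ancestor has \emph{De Bruijn index} $m$. The \emph{De Bruijn level} of a node is the number of its proper unary ancestors. As in \cite{GL}, a term has \emph{at most $k$ levels} if all its nodes lie in the levels $0,\dots,k$.
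\end{df}

Our proof rests on one observation. Let $z$ mark the size, let $e^s$ mark the \emph{centred} parameter, and let $\rho$ be the dominant singularity. After the substitution
\[
s=\theta\sqrt{1-z/\rho}
\]
the generating function becomes a convergent power series in $\theta$ and a root of $1-z/\rho$. The limits of all moments can be read off from its first singular term. All but one or two of the nested radicals only multiply this term by a constant, which cancels. So there is no moving singularity to follow, no uniform estimate, no contour integral and no recursion for constants.

We obtain all four main theorems of \cite{GL}, without their hypotheses on the variance, with one exception. For $k=N_j\ge 8$ the asymptotic normality asserted in Theorems~2 and~3 of \cite{GL} is false, and we prove the correct limit law in its place.

Several ingredients are borrowed. The basic equations and the statement of Lemma~\ref{lem:where} come from \cite{BGGG}; we prove both here. Centring a parameter and finding its moments by singularity analysis is a standard method, see \cite{FK}, and so is the link between scaling functions and moments \cite{Richard}. The random block of Section~\ref{sec:levels} has a Boltzmann distribution \cite{DFLS}. The gamma variable that appears for $k=N_j$ is an instance of the known laws for the core of a critical composition \cite{BKW,Stufler}. None of these results is used in the proofs.

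Section~\ref{sec:results} states the theorems. Section~\ref{sec:indices} sets up the method and treats bounded indices. Section~\ref{sec:levels} treats bounded levels, and Section~\ref{sec:profile} deduces the unary profile.

\section{Main results}\label{sec:results}

Throughout, $k\ge1$ is fixed, $n\to\infty$, and a random term is uniform among the closed terms of size $n$ in the class at hand. Our four theorems correspond to those with the same numbers in the arXiv version of \cite{GL}, to which all numbered references point.

\begin{theo}\label{th:1}
The number $X_n$ of variables in a random term with De Bruijn indices at most $k$ is asymptotically normal, and
\[
\E X_n\sim\frac{k}{\sqrt k+2k}\,n,\qquad \V X_n\sim\frac{k^2}{2\sqrt k\,(\sqrt k+2k)^2}\,n .
\]
\end{theo}

The other theorems concern terms with at most $k$ levels.

\begin{df}[\cite{BGGG}]
Let $u_0=0$, $u_{i+1}=u_i^2+i+1$ and $N_i=u_i^2-u_i+i$, so that $(N_i)_{i\ge0}=(0,1,8,135,\dots)$. From now on $j\ge1$ is the integer with $N_j\le k<N_{j+1}$.
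\end{df}

Put $R_1=1-4kz^2u$ and $R_i=1-4(k-i+1)z^2u-2z+2z\sqrt{R_{i-1}}$. For $u$ near $1$, let $\rho_k(u)$ be the root of smallest modulus of $R_{j+1}$ if $k>N_j$, and of $R_j$ if $k=N_j$. (For $k=1$ take $1/(2\sqrt u)$.) Let $\cN$ and $G$ be independent, with $\cN$ standard normal and $G$ having the gamma density $x^{-3/4}e^{-x}/\Gamma(1/4)$.

\begin{theo}\label{th:2}
Let $X_n$ be the number of variables in a random term with at most $k$ levels. Put $B(u)=\rho_k(1)/\rho_k(u)$, $\mu=B'(1)$ and $\sigma^2=B''(1)+B'(1)-B'(1)^2$. Then $\mu>0$, and $\sigma^2>0$ for all $k\ge2$.
\begin{enumerate}
\item[(i)] If $N_j<k<N_{j+1}$, then $X_n$ is asymptotically normal with $\E X_n\sim\mu n$ and $\V X_n\sim\sigma^2n$.
\item[(ii)] If $k=N_j$, then there is a constant $\kappa<0$, given in \eqref{eq:const}, such that
\[
(X_n-\mu n)/\sqrt n\longrightarrow\sigma\cN+\kappa\sqrt G
\]
in distribution and with all moments. In particular $\E X_n\sim\mu n$ and $\V X_n\sim(\sigma^2+\kappa^2\,\V\sqrt G)\,n$, and $X_n$ is not asymptotically normal.
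\end{enumerate}
\end{theo}

\begin{rem}
The positivity of $\sigma^2$ was conjectured in \cite{GL}. For $k=8$ we find $\mu=11/24$ and $\sigma^2=29/2304\approx0.0126$, in agreement with Table~1 there. But $\kappa=-7\sqrt6/48$, and the variance is about $0.0299\,n$. The discrepancy arises in the proof of Lemma~3 of \cite{GL}, where a factor $C(s)$ that does not depend on $n$ is taken to tend to $1$. Informally, level $k-j$ holds a random multiple of $\sqrt n$ nodes, and this is enough to shift $X_n$ on the scale of its normal fluctuations.
\end{rem}

Let $L_i$, $U_i$ and $A_i$ be the numbers of leaves, unary nodes and binary nodes in level $i$. The variables $L_0$ and $U_k$ vanish identically and are excluded from the next two statements.

\begin{theo}\label{th:3}
We have $\E L_i=O(1)$ for $i<k-j$. Moreover:
\begin{enumerate}
\item[(i)] If $N_j<k<N_{j+1}$ and $i\ge k-j$, then $L_i$ is asymptotically normal, with mean and variance asymptotic to positive multiples of $n$.
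\item[(ii)] If $k=N_j$, then $\E L_{k-j}=\Theta(\sqrt n)$. For $i>k-j$ the mean and the variance of $L_i$ are asymptotic to positive multiples of $n$, and $L_i$ has a non-normal limit law of the form given in Theorem~\ref{th:2}(ii).
\end{enumerate}
\end{theo}

\begin{theo}\label{th:4}
The means $\E U_i$ and $\E A_i$ are $O(1)$ for $i<k-j$ and $\Theta(n)$ for $i>k-j$. For $i=k-j$ they are $\Theta(n)$ if $N_j<k<N_{j+1}$, and $\Theta(\sqrt n)$ if $k=N_j$.
\end{theo}

\section{Number of leaves in lambda-terms with bounded De Bruijn indices}\label{sec:indices}

We need two textbook results. Write $\delta=1-z/\rho$, where $\rho>0$.

\smallskip\noindent\emph{Transfer theorem} \cite[Theorems VI.1, VI.3, VI.5]{FS}. Let $f$ be analytic in a disc $|z|<\rho+\eta$ slit along $[\rho,\infty)$, and let $f=C\delta^\beta+O(\delta^{\beta'})$ as $z\to\rho$, with real $\beta<\beta'$. Then
\[
[z^n]f=\rho^{-n}n^{-\beta-1}\bigl(C/\Gamma(-\beta)+o(1)\bigr),
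\]
where $1/\Gamma$ is zero at the poles of $\Gamma$. If there are finitely many such singularities on $|z|=\rho$, their contributions add.

\smallskip\noindent\emph{Method of moments} \cite[Theorems 30.1, 30.2]{Bill}. If all moments of $Z_n$ converge to those of $Z$, and $Z$ has a finite moment generating function, then $Z_n\to Z$ in distribution.

\smallskip
A term $t$ with $L$ leaves and $U$ unary nodes has size $|t|=2L+U-1$. Give each leaf the weight $a$ and each unary node the weight $b$, and let $W(t)$ be the total weight. In the series $\sum_t z^{|t|+1}e^{sW(t)}$ a leaf contributes $z^2e^{as}$, a unary node $ze^{bs}$ and a binary node $1$. \emph{Centring} is just a change of weights: replacing $(a,b)$ by $(a-2\mu,b-\mu)$ replaces $W(t)$ by $W(t)-\mu(|t|+1)$.

Let $Q_i(z,s)$ be this series for the subterms that may stand below $i$ abstractions, so that $Q_0$ counts the closed terms. Let
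\[
T(x)=\tfrac12\bigl(1-\sqrt{1-4x}\bigr)=x+T(x)^2 .
\]
This function has nonnegative coefficients and is analytic off $[\frac14,\infty)$. For $|x|\le\frac14$ and $x\ne\frac14$ we have $|T(x)|<\frac12$. A leaf in level $i$ can be bound in $\min(i,k)$ ways. Decomposing at the root therefore gives $Q_i=x_i+Q_i^2$, that is,
\begin{equation}\label{eq:rec}
Q_i=T(x_i),\qquad x_i=iz^2e^{as}+ze^{bs}Q_{i+1}\qquad(0\le i<k).
\end{equation}
Likewise $Q_k=kz^2e^{as}+ze^{bs}Q_k+Q_k^2$, that is,
\begin{equation}\label{eq:inner}
Q_k=(1-ze^{bs})\,T(x),\qquad x=\frac{kz^2e^{as}}{(1-ze^{bs})^2}.
\end{equation}

\begin{df}\label{df:type}
Let $\alpha\in\{\frac12,\frac14\}$ and $g(\theta)=\sum_r g_r\theta^r$ with $g_0=1$. A power series $F(z,s)$ has \emph{type} $(\alpha,g)$ at $\rho$ if
\begin{enumerate}
\item[(a)] $F$ is analytic at every point $(z,0)$ with $|z|\le\rho$ and $z\neq\rho$;
\item[(b)] for small $\delta>0$ and $s=\theta\sqrt\delta$ with $\theta$ small, $F$ is a convergent power series in $v=\delta^\alpha$ and $\theta$ of the form
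\[
F=C_0+C_1s+Kv\,g(\theta)+O(v^2),\qquad K\ne0 .
\]
\end{enumerate}
In such expansions $O(v^m)$ denotes a convergent series divisible by $v^m$.
\end{df}

Only the exponent $\alpha=\frac12$ is needed in this section. For $\sigma\ge0$ put $\gamma(\theta)=\sqrt{1-\sigma^2\theta^2/2}$.

\begin{lemma}\label{lem:mom}
Let $F=\sum_tz^{|t|+1}e^{sW(t)}$ have type $(\alpha,g)$, and let $W_n$ be the weight of a random term of size $n$. Then there are $\Theta(\rho^{-n}n^{-1-\alpha})$ terms of size $n$, and for every $r\ge0$
\begin{equation}\label{eq:mom}
\frac{\E W_n^r}{r!\,n^{r/2}}\longrightarrow g_r\,\frac{\Gamma(-\alpha)}{\Gamma(r/2-\alpha)} .
\end{equation}
If the type is $(\frac12,\gamma)$, then $W_n/\sqrt n\to\sigma\cN$ in distribution and with all moments.
\end{lemma}

\begin{proof}
Let $F_r(z)=[s^r]F$, and extract the coefficient of $\theta^r$ in (b). Up to an additive constant,
\[
F_r(z)=\delta^{-r/2}\bigl(Kg_r\,\delta^\alpha+O(\delta^{2\alpha})\bigr),
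\]
where the bracket is a convergent series in $\delta^\alpha$. This formula continues $F_r$ to a slit neighbourhood of $\rho$. By (a) and compactness, $F_r$ continues to a slit disc of radius larger than $\rho$. The transfer theorem gives
\[
\frac1{r!}\sum_{|t|=n}W(t)^r=[z^{n+1}]F_r=\rho^{-n-1}n^{r/2-\alpha-1}\Bigl(\frac{Kg_r}{\Gamma(r/2-\alpha)}+o(1)\Bigr).
\]
The case $r=0$ counts the terms, and dividing by it gives \eqref{eq:mom}. By the binomial theorem,
\begin{equation}\label{eq:binom}
\frac{[\theta^{2q}]\,\gamma(\theta)^{-2\beta}}{\Gamma(\beta+q)}=\frac1{\Gamma(\beta)}\,\frac{(\sigma^2/2)^q}{q!}.
\end{equation}
Take $\beta=-\frac12$. For the type $(\frac12,\gamma)$ the limit in \eqref{eq:mom} is then $(\sigma^2/2)^q/q!$ if $r=2q$, and $0$ if $r$ is odd. In both cases it equals $\E(\sigma\cN)^r/r!$.
\end{proof}

The next lemma deals with the radical that creates the singularity.

\begin{lemma}\label{lem:crit}
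Let $S$ be a random positive integer and $Y$ a real random variable with $\E Y=0$, both with exponential tails. Put $\sigma^2=\E Y^2/\E S$ and $x(z,s)=\frac14\E[(z/\rho)^Se^{sY}]$. Then, as a convergent series in $\sqrt\delta$ and $\theta$,
\begin{equation}\label{eq:crit}
T(x)=\tfrac12-\tfrac12\sqrt{\E S}\,\sqrt\delta\,\gamma(\theta)+O(\delta).
\end{equation}
If $S$ takes each of the values $2$ and $3$ with positive probability, then $T(x)$ has type $(\frac12,\gamma)$.
\end{lemma}

\begin{proof}
The function $x$ is analytic at $(z,0)$ for $|z|\le\rho$. Since $\E Y=0$, Taylor expansion gives
\[
1-4x=1-\E\bigl[(1-\delta)^Se^{\theta\sqrt\delta\,Y}\bigr]=\delta\,\E S\,\bigl(1-\sigma^2\theta^2/2+O(\sqrt\delta)\bigr).
\]
The last bracket equals $1$ at the origin, so its square root is analytic there. This proves \eqref{eq:crit}. Under the extra hypothesis, the triangle inequality gives $|x(z,0)|<\frac14$ for $|z|\le\rho$, $z\ne\rho$. This proves (a).
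\end{proof}

The radicals outside it have no effect.

\begin{lemma}\label{lem:outer}
Let $F$ have type $(\alpha,g)$. Let $\phi(z,s,y)$ be analytic at $(z,0,F(z,0))$ for all $|z|\le\rho$, with $\partial_y\phi\ne0$ at $(\rho,0,F(\rho,0))$. Then $\phi(z,s,F)$ has type $(\alpha,g)$. In particular, if $x_i(\rho,0)<\frac14$ in \eqref{eq:rec}, then $Q_i$ inherits the type of $Q_{i+1}$.
\end{lemma}

\begin{proof}
Condition (a) is clear. Both $z$ and $s$ are polynomials in $v$ and $\theta$, with $z-\rho=O(v^2)$ and $s=O(v)$. So Taylor expansion of $\phi$ gives (b), with $K$ multiplied by $\partial_y\phi$. For the last claim take $\phi=T(iz^2e^{as}+ze^{bs}y)$. Here $|x_i(z,0)|\le x_i(\rho,0)<\frac14$ for $|z|\le\rho$, because the coefficients are nonnegative, and $T'>0$ on $[0,\frac14)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
Let $\rho=1/(1+2\sqrt k)$. Let $S$ be the sum of two independent geometric variables, each equal to $m\ge1$ with probability $(1-\rho)\rho^{m-1}$. Then $\E S=2/(1-\rho)$ and $\V S=2\rho/(1-\rho)^2$. Put $\mu=1/\E S$ and $Y=1-\mu S$, and choose the weights $a=1-2\mu$, $b=-\mu$. Thus $W_n=X_n-\mu(n+1)$.

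Since $(1-\rho)/\rho=2\sqrt k$, the series $x$ in \eqref{eq:inner} equals $\frac14\E[(z/\rho)^Se^{sY}]$. By Lemmas~\ref{lem:crit} and~\ref{lem:outer}, $Q_k$ has type $(\frac12,\gamma)$ with $\sigma^2=\mu^2\,\V S/\E S$.

At the point $(\rho,0)$ we have $Q_k=(1-\rho)/2<\frac12$. If $i<k$ and $Q_{i+1}\le Q_k$ at this point, then
\[
x_i<k\rho^2+\rho Q_k=Q_k-Q_k^2<\tfrac14,\qquad\text{and so}\qquad Q_i<T(Q_k-Q_k^2)=Q_k .
\]
By downward induction and Lemma~\ref{lem:outer}, $Q_0$ has type $(\frac12,\gamma)$ too. Lemma~\ref{lem:mom} gives $(X_n-\mu n)/\sqrt n\to\sigma\cN$ in distribution and with all moments, where
\[
\mu=\frac{1-\rho}2=\frac{k}{\sqrt k+2k},\qquad
\sigma^2=\frac{\rho(1-\rho)}4=\frac{k^2}{2\sqrt k\,(\sqrt k+2k)^2}.\qedhere
\]
\end{proof}

\section{Number of leaves in lambda-terms with a bounded number of De Bruijn levels}\label{sec:levels}

We now let the weights depend on the level, so that the same calculation also gives the profile. A leaf in level $i$ has weight $a_i$ and a unary node in level $i$ has weight $b_i$. As before,
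\begin{equation}\label{eq:rec2}
Q_i=T(x_i),\qquad x_i=iz^2e^{a_is}+ze^{b_is}Q_{i+1}\qquad(0\le i\le k),
\end{equation}
but now $Q_{k+1}=0$.

\begin{lemma}\label{lem:where}
There is a $\rho>0$ such that $x_i(\rho,0)\le\frac14$ for all $i$, and equality holds exactly for $i=k-j$ if $N_j<k<N_{j+1}$, and exactly for $i\in\{k-j,\,k-j+1\}$ if $k=N_j$.
\end{lemma}

\begin{proof}
Put $s=0$, and let $\rho$ be the supremum of the $z>0$ at which all $x_i$ are less than $\frac14$. Then $x_i(\rho)\le\frac14$ for all $i$, and by continuity equality holds for some $i$. Let $c$ be the largest such index. Put $\tau=1/(2\rho)$ and $w_i=\tau(1-2Q_i(\rho))\ge0$. Then $\tau\ge1$, because $x_k(\rho)=k\rho^2\le\frac14$. Also $w_{k+1}=\tau$, and \eqref{eq:rec2} becomes
\[
w_i^2=\tau^2\bigl(1-4x_i(\rho)\bigr)=\tau^2-\tau-i+w_{i+1}.
\]
Let $\varepsilon=w_{c+1}>0$. From $w_c=0$ we get $c=\tau^2-\tau+\varepsilon$. Hence $c\ge1$ and
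\[
w_i^2=w_{i+1}+c-i-\varepsilon .
\]
For $i=c-1$ this reads $w_{c-1}^2=1-\varepsilon$. So $\varepsilon\le1$, and $w_{c-1}=0$ exactly when $\varepsilon=1$. For $i<c-1$ it gives $w_i>0$.

For $i=c+m$ it reads $w_{c+m+1}=w_{c+m}^2+m+\varepsilon$. By induction, $u_{m-1}<w_{c+m}\le u_m$ for $m\ge1$, with equality on the right if $\varepsilon=1$. Take $m=J:=k+1-c$ to get $u_{J-1}<\tau\le u_J$. Since $\tau\ge1$ and $k=\tau^2-\tau+\varepsilon+J-1$, it follows that $N_{J-1}<k\le N_J$, and that $k=N_J$ exactly when $\varepsilon=1$. Thus $J=j+1$ if $\varepsilon<1$, and $J=j$ if $\varepsilon=1$.
\end{proof}

We keep $\rho$ and $c$. So $c=k-j$ if $k>N_j$, and $c=k-j+1$ if $k=N_j$.

The series $x_c$ counts \emph{blocks}. A block is either a leaf in level $c$, or a unary node in level $c$ together with the subterm below it. Let $S$ be the size of a block plus one, and let $Y$ be its weight. Since $x_c(\rho,0)=\frac14$, we can draw a random block by giving each block the probability $4\rho^S$. Then
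\[
x_c(z,s)=\tfrac14\,\E\bigl[(z/\rho)^Se^{sY}\bigr].
\]
As $x_i(\rho,0)<\frac14$ for $i>c$, the series $x_c(z,0)$ converges beyond $\rho$. So $S$ has an exponential tail, and so does $Y=O(S)$. If $k\ge2$, then $c<k$, and the blocks $y$ and $\lambda y.y$ show that $S$ takes the values $2$ and $3$. Define
\begin{equation}\label{eq:const}
\mu=\frac{\E Y}{\E S},\qquad
\sigma^2=\frac{\E(Y-\mu S)^2}{\E S},\qquad
\kappa=\frac{4(c-1)\rho\,(a_{c-1}-2\mu)+2(b_{c-1}-\mu)}{\sqrt{\E S}} .
\end{equation}

\begin{prop}\label{prop:law}
Let $W_n$ be the weight of a random term with at most $k$ levels. Then $(W_n-\mu n)/\sqrt n$ converges, in distribution and with all moments, to $\sigma\cN$ if $N_j<k<N_{j+1}$, and to $\sigma\cN+\kappa\sqrt G$ if $k=N_j$.
\end{prop}

Centring the weights in every level replaces $Y$ by $Y-\mu S$ and leaves $\sigma$ and $\kappa$ unchanged. In the proof we therefore assume $\mu=0$.

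\subsection{The case $N_j<k<N_{j+1}$}
By Lemma~\ref{lem:crit}, $Q_c$ has type $(\frac12,\gamma)$. By Lemmas~\ref{lem:where} and~\ref{lem:outer}, so has $Q_0$. Lemma~\ref{lem:mom} gives the claim.

\subsection{The case $k=N_j$}
Let $k\ge2$ first. Put $v=\delta^{1/4}$, so that $s=\theta v^2$ and $z=\rho+O(v^4)$. Insert the expansion \eqref{eq:crit} of $Q_c$ into $x_{c-1}$. The constant term of $x_{c-1}$ is $\frac14$ by Lemma~\ref{lem:where}, so
\begin{align*}
1-4x_{c-1}&=v^2\Bigl(2\rho\sqrt{\E S}\,\gamma(\theta)-\bigl(4(c-1)\rho^2a_{c-1}+2\rho\,b_{c-1}\bigr)\theta\Bigr)+O(v^4)\\
&=2\rho\sqrt{\E S}\;v^2\bigl(\gamma(\theta)-\kappa\theta/2+O(v^2)\bigr).
\end{align*}
Taking the square root shows that $Q_{c-1}$ satisfies (b) with $\alpha=\frac14$ and
\[
g(\theta)=\bigl(\gamma(\theta)-\kappa\theta/2\bigr)^{1/2}
=\sum_{p\ge0}\frac{\Gamma(p-\frac12)}{\Gamma(-\frac12)\,p!}\Bigl(\frac{\kappa\theta}2\Bigr)^p\gamma(\theta)^{1/2-p}.
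\]
It also satisfies (a): for $|z|\le\rho$ and $z\ne\rho$ we have $|Q_c(z,0)|<\frac12$, hence $|x_{c-1}(z,0)|<\frac14$. By Lemmas~\ref{lem:where} and~\ref{lem:outer}, $Q_0$ has type $(\frac14,g)$. By \eqref{eq:binom} with $\beta=\frac p2-\frac14$, the limit in \eqref{eq:mom} is
\[
\sum_{p+2q=r}\frac{\Gamma(p-\frac12)\,\Gamma(-\frac14)}{2^p\,\Gamma(-\frac12)\,\Gamma(\frac p2-\frac14)}\cdot\frac{\kappa^p}{p!}\cdot\frac{(\sigma^2/2)^q}{q!}.
\]
By the duplication formula the first factor equals $\Gamma(\frac p2+\frac14)/\Gamma(\frac14)=\E G^{p/2}$. So the sum is $\E(\sigma\cN+\kappa\sqrt G)^r/r!$, and the method of moments applies.

For $k=1$ we have $\rho=\frac12$, and $\mu=0$ means $a_1=0$. Thus $Q_0=T(ze^{b_0s}T(z^2))$. The argument above still applies, except that (a) fails at the single point $z=-\frac12$. There the outer $T$ is evaluated at $-\frac14$, where it is analytic, so each $[s^r]Q_0$ is a convergent series in $\sqrt{1+2z}$. This point adds $O(2^nn^{-3/2})$ to the coefficients in the proof of Lemma~\ref{lem:mom}, which is absorbed by the error term $o(2^nn^{r/2-5/4})$. Proposition~\ref{prop:law} is proved.\qed

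\subsection{Proof of Theorem~\ref{th:2}}
Take $a_i=1$ and $b_i=0$ for all $i$. Then $W_n=X_n$, and $Y\ge1$ is the number of leaves of the block, so $0<\mu\le\frac12$. If $k\ge2$, then $(S,Y)$ takes the values $(2,1)$ and $(3,1)$. Hence $Y-\mu S$ is not identically zero, and $\sigma^2>0$.

Next we identify the constants. With $u=e^s$, the radicand that defines $\rho_k(u)$ is $R_{k-c+1}=1-4x_c$. For $u=1$ and $k\ge2$ its only root in $|z|\le\rho$ is the simple root $\rho$. So $\rho_k(u)$ is analytic at $1$ with $\rho_k(1)=\rho$, which is also clear for $k=1$. The function $h(s)=\log B(e^s)$ then satisfies $\E\,e^{sY-h(s)S}=1$. Differentiating twice shows that the constants in \eqref{eq:const} are
\[
\mu=h'(0)=B'(1),\qquad\sigma^2=h''(0)=B''(1)+B'(1)-B'(1)^2 .
\]
Now (i) follows from Proposition~\ref{prop:law}.

For (ii) we must show that $\kappa<0$. Pass to the centred weights $a=1-2\mu\ge0$ and $b=-\mu<0$, and evaluate everything at $(\rho,0)$. Put $d_i=i\rho^2a+\rho\,b\,Q_{i+1}$, so that $\kappa=4d_{c-1}/(\rho\sqrt{\E S})$. By \eqref{eq:rec2},
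\[
\partial_sx_k=d_k,\qquad \partial_sx_i=d_i+\rho\,T'(x_{i+1})\,\partial_sx_{i+1}\quad(c\le i<k).
\]
Hence $\partial_sx_c$, which is zero after centring, is a combination of $d_c,\dots,d_k$ with positive coefficients. Each of these numbers exceeds $d_{c-1}$, because $Q_{i+1}<\frac12=Q_c$ for $i\ge c$. So $d_{c-1}<0$.

Finally, $\sigma\cN+\kappa\sqrt G$ is not normal when $\kappa\ne0$. Otherwise, dividing characteristic functions would show that $\kappa\sqrt G$ is normal or constant, whereas it is non-constant and of one sign.\qed

\begin{rem}
For $k=8$ we have $c=7$, $\rho=\frac16$ and $x_7=7z^2u+zT(8z^2u)$. This gives $\E S=\frac83$, $\E Y=\frac{11}9$ and $\E(Y-\mu S)^2=\frac{29}{864}$, and hence the values quoted in Section~\ref{sec:results}.
\end{rem}

\section{Unary profile for a bounded number of De Bruijn levels}\label{sec:profile}

Theorems~\ref{th:3} and~\ref{th:4} now follow by choosing the weights. Proposition~\ref{prop:law} shows that $\E W_n=\Theta(n)$ if $\mu>0$. It also shows that $\E W_n=\Theta(\sqrt n)$ if $k=N_j$, $\mu=0$ and $\kappa>0$.

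\subsection{Leaves}
Let $a_i=1$ and let all other weights be zero, so that $W_n=L_i$.

Suppose that $i<k-j$, which forces $k\ge2$. Then $Y=0$, so the weights are already centred. By Section~\ref{sec:levels}, $Q_{k-j}$ and $Q_0$ have a type with the same exponent $\alpha$. Moreover, $Q_{k-j}$ does not depend on $s$, so near $\rho$ it is a convergent series in $v=\delta^\alpha$ alone. Since $x_l(\rho,0)<\frac14$ for $l<k-j$, the function $Q_0$ is a convergent series in $v$ and $s$. Thus $[s]Q_0$ is a constant plus $O(\delta^\alpha)$. By the transfer theorem its coefficients are $O(\rho^{-n}n^{-1-\alpha})$. This is the order of the number of terms, so $\E L_i=O(1)$.

If $k=N_j$ and $i=k-j=c-1\ge1$, then $\mu=0$ and $\kappa=4(c-1)\rho/\sqrt{\E S}>0$. So $\E L_i=\Theta(\sqrt n)$.

If $i\ge c$, then $Y$ counts the leaves of the block in level $i$, so $\mu>0$. For $k\ge2$ one of the blocks $y$ and $\lambda y.y$ has $Y=0$, so $\sigma^2>0$. For $k=N_j$ we have $\kappa=-\mu\,(8(c-1)\rho+2)/\sqrt{\E S}<0$. Proposition~\ref{prop:law} now completes the proof of Theorem~\ref{th:3}.\qed

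\subsection{Unary nodes}
Let $b_i=1$ be the only nonzero weight. For $i<k-j$ the argument above gives $\E U_i=O(1)$. For $k=N_j$ and $i=c-1$ we have $\mu=0$ and $\kappa=2/\sqrt{\E S}>0$. For $c\le i<k$ some block has a unary node in level $i$, so $\mu>0$.

\subsection{Binary nodes}
Level $i$ is a forest of $U_{i-1}$ binary trees, where $U_{-1}=1$, and these trees have $L_i+U_i$ terminal nodes in total. Hence
\[
A_i=L_i+U_i-U_{i-1}.
\]
This gives $\E A_i=O(1)$ for $i<k-j$, and $\E A_{k-j}=\Theta(\sqrt n)$ if $k=N_j$. For $i\ge c$ take $a_i=b_i=1$ and $b_{i-1}=-1$, with all other weights zero. Then $Y=1$ if $i=c$, and $Y$ counts the binary nodes of the block in level $i$ if $i>c$. In both cases $\mu>0$, which completes the proof of Theorem~\ref{th:4}.\qed

\end{document}
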